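\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\sfD}{\mathsf D}
\newcommand{\Hilb}{\mathbb H}
\newcommand{\V}{\mathbb V}
\newcommand{\rmL}{\mathrm L}
\newcommand{\HH}{\mathscr H}
\newcommand{\GG}{\mathscr G}
\newcommand{\KK}{\mathscr K}
\newcommand{\FF}{\mathscr F}
\newcommand{\EE}{\mathscr E}
\newcommand{\DD}{\mathscr D}
\newcommand{\RR}{\mathcal R}
\newcommand{\sfn}{\mathsf n}
\newcommand{\sfd}{\mathsf d}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\e}{\mathrm e}
\renewcommand{\d}{\mathrm d}
\DeclareMathOperator{\dive}{div}
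\DeclareMathOperator{\tr}{tr}

\title[The nonlocal quantum drift-diffusion model]{Global Solutions of the Nonlocal\\ Quantum Drift-Diffusion Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove global existence for the quantum drift-diffusion system of Degond, M\'ehats and Ringhofer,
\[
\partial_t n+\dive\big(n\nabla(A-V)\big)=0,\qquad n=\sum_{i=1}^\infty \e^{-\la_i(A)}u_i^2,
\]
where $(\la_i(A),u_i)$ are the eigenpairs of $-\Delta+A$ and $V$ is a self-consistent electric potential. The result holds in dimension $d\le3$, on a torus or in an insulated bounded domain, for every initial probability measure. The solutions we construct approach equilibrium exponentially fast, with a bound that does not depend on the initial datum. To our knowledge, existence was previously known only in dimension one and near equilibrium.

The system is a gradient flow associated with a concave function of the eigenvalues. Like Mazzoleni and Savar\'e, we use a Minimizing Movement scheme; we pass to the limit by using the compactness of the energy sublevels. A second order estimate, based on the positivity of the Schr\"odinger heat kernel, provides compactness also when the density vanishes and the potentials $A$ are unbounded.
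\end{abstract}

\maketitle

\section{Introduction}
Macroscopic models of charge transport in small semiconductor devices have to account for tunnelling and confinement. Degond and Ringhofer \cite{DR} proposed to derive such models by minimizing the quantum free energy under local constraints. In the diffusive isothermal regime this principle leads to the \emph{quantum drift-diffusion model} of Degond, M\'ehats and Ringhofer \cite{DMR}, which has been used to simulate resonant tunnelling diodes \cite{DGM}.

\medskip
\paragraph{\bfseries The quantum drift-diffusion system}
After scaling, the density $n$ and the quantum chemical potential $A$ solve
\begin{gather}
\label{eq:qdd}
\partial_t n+\dive\big(n\nabla(A-V[n])\big)=0,\\
\label{eq:closure}
n=\sum_{i=1}^\infty \e^{-\la_i}u_i^2,\qquad -\Delta u_i+Au_i=\la_iu_i ,
\end{gather}
where $(u_i)$ is an orthonormal basis and $V[n]$ is the sum of an external and a Poisson potential. Thus $A$ depends on $n$ through a nonlocal inverse problem, which degenerates where $n$ vanishes. No maximum principle is available to keep $n$ away from zero.

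Gallego and M\'ehats \cite{GM} introduced a well-posed time discretization of \eqref{eq:qdd}--\eqref{eq:closure}. The static problem \eqref{eq:closure} was solved for positive densities in dimension one by M\'ehats and Pinaud \cite{MP}; see also \cite{DP} for the constrained minimizer in higher dimension and \cite{Sutter} for interacting particles in dimension one. The existence of solutions to the evolution problem was left open in \cite{DMR}. The only existence theorem we know of is due to Pinaud \cite{Pinaud}. It treats the one-dimensional periodic case with data close to equilibrium, where the density stays bounded from below, and it includes exponential convergence.

More is known about the local fourth order approximation, in which $A$ is replaced by a combination of $\log n$ and $\Delta\sqrt n/\sqrt n$. For equations of that type, global weak solutions in several dimensions were obtained by J\"ungel and Matthes \cite{JM} and by Gianazza, Savar\'e and Toscani \cite{GST}.

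In this paper we solve the existence problem for the full nonlocal system in dimensions one, two and three, with no smallness, positivity or regularity condition on the initial datum.

\medskip
\paragraph{\bfseries Gradient flows and spectral functionals}
For densities of unit mass, \eqref{eq:closure} says that $n$ is the superdifferential at $A$ of the concave functional
\begin{equation}\label{eq:H}
\HH(A):=-\log\sum_{i=1}^\infty \e^{-\la_i(A)} ,
\end{equation}
and \eqref{eq:qdd} is formally a Wasserstein gradient flow of its Legendre transform plus the electric energy.

In a related setting, Mazzoleni and Savar\'e \cite{MS} construct $L^2$-gradient flows of functions of finitely many eigenvalues: compactness is required of the superdifferential, and not of the potentials. A sum of eigenvalues is a minimum of affine functions of the potential, and its supergradients, which are built from squares of eigenfunctions, lie in a compact subset of $L^2$ \cite[Section 5]{MS}. Their pairing with weakly convergent potentials can then be passed to the limit, and convexity identifies the limit of the Minimizing Movement scheme \cite[Section 7]{MS}. A similar pairing argument, with compactness provided by the sublevels of the energy, solves \eqref{eq:qdd} when the mobility $n$ is replaced by $n+\eps$.

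The compactness in \cite{MS} concerns potentials that are bounded in $L^2$, and this bound is lost as $\eps\downarrow0$. Our main new tool replaces it. If $A\in L^2$ and a probability density $n$ are related by \eqref{eq:closure}, then
\begin{equation}\label{eq:intro}
c\Big(\sum_i \e^{-\la_i}\|u_i\|_{H^2}^2+\int A^2n\Big)\le \int A\,\Delta n+C,
\end{equation}
with constants independent of $A$. The right-hand side can be estimated by means of the energy dissipation. To prove \eqref{eq:intro} we write $n(x)=\int k(x,y)^2\,\d y$, where $k$ is the kernel of $\e^{-(-\Delta+A)/2}$. Unlike the eigenfunctions, the functions $k(\cdot,y)$ are nonnegative, so the scalar inequality of \cite{JM,GST} applies to each of them.

\medskip
\paragraph{\bfseries Plan of the paper}
Section \ref{sec:setting} fixes the assumptions, Section \ref{sec:examples} lists some models that satisfy them, and Section \ref{sec:main} states the results. In Section \ref{sec:states} we study $\HH$ and prove \eqref{eq:intro}. Section \ref{sec:F} deals with the free energy and its dissipation, and Section \ref{sec:mm} with the convergence of the scheme. Two auxiliary lemmas are proved in the appendices.

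\section{Notation and assumptions}\label{sec:setting}
Unless otherwise indicated, the positive constants $c,C$ depend only on the data $\sfD,V_0,W$ introduced below.

\subsection*{2.A The domain}
Let $d\le3$ and let $\sfD$ be either a flat $d$-dimensional torus or the closure of a bounded connected open subset of $\R^d$ with smooth boundary. We denote by $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ the norm and the scalar product of the real space $\Hilb:=L^2(\sfD)$, and we set
\[
\V:=\{u\in H^2(\sfD):\ \partial_\nu u=0\text{ on }\partial\sfD\}.
\]
Open sets are always relative to $\sfD$, so they may meet $\partial\sfD$. If $\Omega$ is open, $H^1_c(\Omega)$ consists of the functions of $H^1(\sfD)$ with compact support in $\Omega$; the spaces $L^2_{\rm loc}(\Omega)$ and $H^1_{\rm loc}(\Omega)$ are understood accordingly. We will use the Gagliardo--Nirenberg inequalities
\begin{equation}\label{eq:GN}
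\begin{aligned}
\|u^2\|&\le C\|u\|^{1/2}\|u\|_{H^1}^{3/2},&\qquad
\|u\|_{L^\infty}&\le C\|u\|^{1/4}\|u\|_{H^2}^{3/4},\\
\|u\|_{H^1}^2&\le C\|u\|\,\|u\|_{H^2},&
\|u^2\|_{H^2}&\le C\|u\|_{L^\infty}\|u\|_{H^2}.
\end{aligned}
\end{equation}
The eigenvalues $0=\kappa_1<\kappa_2\le\cdots$ of $-\Delta$ on $\V$ satisfy $\kappa_i\ge c(i-1)^{2/d}$.

\subsection*{2.B Schr\"odinger operators}
For $A\in\Hilb$ the operator $\rmL_A:=-\Delta+A$ is selfadjoint on $\V$. It has an orthonormal basis of eigenfunctions $u_i$, with
\[
\la_i(A)\ge\tfrac12\kappa_i-C_A,\qquad \|u_i\|_{H^2}\le C_A(1+|\la_i(A)|).
\]
The semigroup $\e^{-t\rmL_A}$ preserves nonnegativity. The first eigenfunction can be chosen with $\min_\sfD u_1>0$, by Harnack's inequality for potentials in $L^p$, $p>d/2$ \cite{Trudinger}, applied after an even reflection near $\partial\sfD$. By orthogonality, every nonnegative eigenfunction is a multiple of $u_1$.

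We define $\HH$ by \eqref{eq:H} and introduce the probability density
\[
\sfn[A]:=\e^{\HH(A)}\sum_i\e^{-\la_i(A)}u_i^2\in\V .
\]
For $a\in\R$ we have $\HH(A+a)=\HH(A)+a$ and $\sfn[A+a]=\sfn[A]$. We call $A$ \emph{normalized} if $\HH(A)=0$. In this case $\rmL_A\ge0$.

\subsection*{2.C States}
A \emph{state} is a nonnegative operator of unit trace on $\Hilb$,
\[
\gamma=\sum_ip_i\,u_i\otimes u_i,\qquad p_1\ge p_2\ge\cdots\ge0,\quad (u_i)\text{ orthonormal},
\]
whose kinetic energy $K(\gamma):=\sum_ip_i\|\nabla u_i\|^2$ is finite. Terms with $p_i=0$ are ignored. We set
\[
n_\gamma:=\sum_ip_iu_i^2,\qquad S(\gamma):=-\sum_ip_i\log p_i,\qquad
X(\gamma):=\Big(\sum_ip_i\|u_i\|^2_{H^2}\Big)^{1/2}\in[1,+\infty].
\]
The maps $K$ and $\gamma\mapsto n_\gamma$ are affine and $S$ is concave. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:HO}
|\nabla n_\gamma|^2\le4n_\gamma\sum_ip_i|\nabla u_i|^2 .
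\end{equation}
We recall two classical facts \cite{Wehrl,Ruskai}. Let $\rmL$ be a selfadjoint operator on a Hilbert space, with an orthonormal eigenbasis $(v_i)$ and eigenvalues satisfying $\sum_i\e^{-\la_i}=1$. The \emph{Gibbs principle} states that every nonnegative $\gamma$ of unit trace and finite entropy satisfies
\begin{equation}\label{eq:Gibbs}
\sum_i\la_i\langle v_i,\gamma v_i\rangle\ge S(\gamma),\quad\text{with equality if and only if }\gamma=\e^{-\rmL}.
\end{equation}
The \emph{Golden--Thompson inequality} states that $\tr\e^{-\rmL-B}\le\tr(\e^{-\rmL}\e^{-B})$ for every bounded selfadjoint $B$.

\subsection*{2.D The electric potential}
We fix $V_0\in\Hilb$ and a symmetric, positive semidefinite kernel $W$ on $\sfD\times\sfD$ such that $\sup_y\|W(\cdot,y)\|<\infty$. For $n\in\Hilb$ we set
\[
V[n]:=V_0+\int_\sfD W(\cdot,y)n(y)\,\d y,\qquad
\KK(n):=\langle V_0,n\rangle+\frac12\iint W(x,y)n(x)n(y)\,\d x\,\d y .
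\]
The functional $\KK$ is convex and of class $\mathrm C^1$ on $\Hilb$, with gradient $V[n]$. Moreover,
\begin{equation}\label{eq:Vbound}
\|V[n]\|\le C,\qquad|\KK(n)|\le C\|n\|\qquad\text{for every probability density }n\in\Hilb .
\end{equation}

\subsection*{2.E The free energy}
For $n\in\Hilb$ we define, with $\inf\emptyset=+\infty$,
\begin{equation}\label{eq:G}
\GG(n):=\inf\big\{K(\gamma)-S(\gamma):\ n_\gamma=n\big\},\qquad \FF(n):=\GG(n)+\KK(n).
\end{equation}
The entropy of a state is finite by Lemma \ref{le:tails} below. By \eqref{eq:HO}, and by taking $\gamma=\sqrt n\otimes\sqrt n$, we see that $\FF(n)<\infty$ exactly when $n$ is a probability density with $\sqrt n\in H^1(\sfD)$.

\section{Examples and applications}\label{sec:examples}
The temperature, the Planck constant and the total mass can be set equal to one by a scaling, which only modifies $\sfD$, $V_0$, $W$ and the unit of time.

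\subsection{Insulated devices}
Let $\sfD$ be a smooth domain and let $V=V_{\rm ext}+U$, where $-\alpha\Delta U=n-n_{\rm d}$ in $\sfD$, $U=0$ on $\partial\sfD$, $\alpha>0$, and $n_{\rm d}\in\Hilb$ is a doping profile. Then $\alpha W$ is the Green function, whose singularity is square integrable because $d\le3$. Since $V_{\rm ext}$ only needs to belong to $L^2$, discontinuous barriers are allowed, and so are Coulomb centres when $d=3$.

\subsection{Periodic systems}
On a torus, $W$ can be the periodic Green function, the Dirichlet Green function of a cell, or zero. The case $d=1$ is the geometric setting of \cite{Pinaud}.

\section{Main results}\label{sec:main}
We first give a meaning to \eqref{eq:closure} for densities that may vanish. Formally, $A=+\infty$ on the vacuum set.

\begin{definition}[Gibbs densities]\label{def:gibbs}
Let $n\in\mathrm C(\sfD)$ be a probability density and let $\Omega:=\{n>0\}$. We call $n$ a \emph{Gibbs density} with chemical potential $A\in L^2_{\rm loc}(\Omega)$ if
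\begin{equation}\label{eq:form}
q_A(v):=\int_\Omega\big(|\nabla v|^2+Av^2\big)\ge0\quad\text{for every }v\in H^1_c(\Omega),
\end{equation}
and there exist numbers $\la_1\le\la_2\le\cdots$ and functions $u_i\in\V$, with $u_1\ge0$, which vanish outside $\Omega$, form an orthonormal basis of $L^2(\Omega)$, and satisfy
\begin{equation}\label{eq:gibbsdef}
-\Delta u_i+Au_i=\la_iu_i\ \text{ a.e.~in }\Omega,\qquad n=\sum_i\e^{-\la_i}u_i^2,\qquad\sum_i\e^{-\la_i}\|u_i\|_{H^2}^2<\infty .
\end{equation}
\end{definition}

When $\Omega=\sfD$ this just means that $A\in\Hilb$ is normalized and $n=\sfn[A]$. In general $A$ is uniquely determined by $n$, and $\sum_i\e^{-\la_i}u_i\otimes u_i$ is the unique minimizer in \eqref{eq:G}, as the entropy principle of \cite{DR,DMR} requires (Lemma \ref{le:unique}).

If $n$ is a Gibbs density and $\mu:=V[n]-A$ belongs to $H^1_{\rm loc}(\Omega)$, we define the \emph{dissipation} and the \emph{flux} by
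\[
\DD(n):=\int_\Omega n|\nabla\mu|^2,\qquad J[n]:=n\nabla\mu\ \text{ in }\Omega,\qquad J[n]:=0\ \text{ in }\sfD\setminus\Omega .
\]
In all other cases we set $\DD(n):=+\infty$. Notice that $\|J[n]\|_{L^1}\le\DD(n)^{1/2}$.

\begin{remark}[On the $H^2$ condition]
Let $V_0=0$ and $W=0$. The Dirichlet eigenfunctions of a small ball, extended by zero, solve \eqref{eq:closure} in that ball with a constant $A$, and they carry no flux. The requirement $u_i\in\V$ rules out such spurious steady states; see Lemma \ref{le:positive}.
\end{remark}

\begin{definition}[Solutions]\label{def:sol}
Let $n_0$ be a Borel probability measure on $\sfD$. A curve $n\in\mathrm C((0,\infty);\Hilb)$ of probability densities is a \emph{global solution} of \eqref{eq:qdd}--\eqref{eq:closure} starting from $n_0$ if
\begin{enumerate}
\item $n(t)\weakto n_0$ as measures when $t\downarrow0$;
\item $n(t)$ is a Gibbs density for a.e.~$t$, the function $t\mapsto\DD(n(t))$ belongs to $L^1_{\rm loc}(0,\infty)$, and $t\mapsto J[n(t)]$ is measurable;
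\item for every $\zeta\in\mathrm C_c^\infty((0,\infty)\times\sfD)$
\begin{equation}\label{eq:weak}
\int_0^\infty\!\!\int_\sfD\big(n\,\partial_t\zeta-J[n]\cdot\nabla\zeta\big)\,\d x\,\d t=0 .
\end{equation}
\end{enumerate}
\end{definition}
Since $\zeta$ need not vanish on $\partial\sfD$, \eqref{eq:weak} includes the no-flux condition.

\begin{theorem}[Global existence]\label{thm:main1}
Under the assumptions of Section \ref{sec:setting}, for every Borel probability measure $n_0$ on $\sfD$ there exists a global solution starting from $n_0$ such that
\begin{equation}\label{eq:EDI}
\FF(n(t))+\int_s^t\DD(n(r))\,\d r\le\FF(n(s))\quad\text{for a.e.~$s>0$ and every }t>s .
\end{equation}
If $n_0$ is a density with $\sqrt{n_0}\in H^1(\sfD)$, then \eqref{eq:EDI} also holds for $s=0$, with $n(0):=n_0$.
\end{theorem}

\begin{theorem}[Regularization and convergence to equilibrium]\label{thm:main2}
The functional $\FF$ has a unique minimizer $n_\infty$, and $n_\infty=\sfn[V[n_\infty]]$. There exist $\sigma,\delta>0$, depending only on $\sfD,V_0,W$, such that the solutions constructed in Theorem \ref{thm:main1} satisfy
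\begin{equation}\label{eq:decay}
\big\|\sqrt{n(t)}-\sqrt{n_\infty}\big\|^2\le\FF(n(t))-\FF(n_\infty)\le\omega(t):=\frac1{\sqrt{\e^{2\sigma t}-1}}\quad\text{for every }t>0 .
\end{equation}
Moreover, for every $T>0$ we have $n(t)\ge\delta$ in $\sfD$ for all $t>T$ outside a set of measure at most $\omega(T)/\delta$.
\end{theorem}

\begin{remark}
We do not claim that solutions are unique, or that they are positive at all times. The constants $\sigma$ and $\delta$ come from a compactness argument and are not explicit.
\end{remark}

\section{Compactness and regularity properties of Gibbs states}\label{sec:states}

\subsection{Compactness of states}
\begin{lemma}\label{le:tails}
Let $\gamma$ be a state, $K=K(\gamma)$ and $X=X(\gamma)$. Then
\begin{equation}\label{eq:moments}
\sum_ip_i\kappa_i\le K,\qquad\sum_ip_i(\log p_i)^2\le K+C .
\end{equation}
If $I\subset\N$ and $\theta:=\sum_{i\in I}p_i$, then
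\begin{equation}\label{eq:tail1}
\sum_{i\in I}p_i\|u_i^2\|\le C(1+K)^{3/4}\theta^{1/4},\qquad
\sum_{i\in I}p_i|\log p_i|\le C(1+K)^{1/2}\theta^{1/2}.
\end{equation}
If $X<\infty$ we also have
\begin{equation}\label{eq:tail2}
\sum_{i\in I}p_i\|u_i\|_{L^\infty}^2\le CX^{3/2}\theta^{1/4},\qquad
\sum_{i\in I}p_i\|\nabla u_i\|^2\le CX\theta^{1/2},\qquad
\|n_\gamma\|_{H^2}\le CX^{7/4}.
\end{equation}
\end{lemma}
\begin{proof}
Ky Fan's principle gives $\sum_{i\le m}\kappa_i\le\sum_{i\le m}\|\nabla u_i\|^2$. Multiplying by $p_m-p_{m+1}$ and summing over $m$ we get the first inequality of \eqref{eq:moments}. If $|\log p_i|\le\sqrt{\kappa_i}$, then $p_i(\log p_i)^2\le p_i\kappa_i$. Otherwise $p_i(\log p_i)^2\le C\sqrt{p_i}\le C\e^{-\sqrt{\kappa_i}/2}$, which is summable. This proves the second inequality. The remaining estimates follow from \eqref{eq:GN}, \eqref{eq:moments} and H\"older's inequality with weights $p_i$.
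\end{proof}

Choosing $I=\N$ and using \eqref{eq:Vbound} we obtain
\begin{equation}\label{eq:coercive}
\tfrac12K(\gamma)-C\le K(\gamma)-S(\gamma)+\KK(n_\gamma)\le2K(\gamma)+C,\qquad K(\gamma)\le CX(\gamma).
\end{equation}
The same bounds hold with $\langle A,n_\gamma\rangle$ in place of $\KK(n_\gamma)$, uniformly for $A$ in a bounded subset of $\Hilb$.

\begin{lemma}\label{le:compact}
Let $\gamma_j=\sum_ip_i^j\,u_i^j\otimes u_i^j$ be states with $\sup_jK(\gamma_j)<\infty$. There exists a state $\gamma=\sum_ip_i\,u_i\otimes u_i$ such that, along a subsequence, $p_i^j\to p_i$ for every $i$, $u_i^j\weakto u_i$ in $H^1$ whenever $p_i>0$, and
\[
n_{\gamma_j}\to n_\gamma\ \text{ in }\Hilb,\qquad S(\gamma_j)\to S(\gamma),\qquad K(\gamma)\le\liminf_jK(\gamma_j).
\]
If $\sup_jX(\gamma_j)<\infty$, then in addition $X(\gamma)<\infty$, $u_i^j\weakto u_i$ in $H^2$ whenever $p_i>0$, $n_{\gamma_j}\to n_\gamma$ uniformly, and $K(\gamma_j)\to K(\gamma)$.
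\end{lemma}
\begin{proof}
A diagonal argument gives the limits $p_i$ and $u_i$, and the $u_i$ are orthonormal by Rellich's theorem. By \eqref{eq:moments} we have $\sum_{i>m}p_i^j\le K(\gamma_j)/\kappa_{m+1}$, so that $\sum_ip_i=1$. The bounds on $K(\gamma)$ and $X(\gamma)$ follow from Fatou's lemma.

Given $\theta>0$, choose $m$ such that $p_m>0$ and $\sum_{i>m}p_i^j\le\theta$ for large $j$. The first $m$ terms of $n_{\gamma_j}$ and of $S(\gamma_j)$ converge, since $H^1$ is compactly embedded in $L^4$. The remainders are uniformly small with $\theta$, by \eqref{eq:tail1}. The last assertion follows in the same way from \eqref{eq:tail2} and the compact embedding of $H^2$ in $H^1\cap\mathrm C(\sfD)$.
\end{proof}

\subsection{The functional $\HH$ as a minimum of affine functions}
The next statement is the counterpart of the representation of sums of eigenvalues used in \cite[Section 5]{MS}.

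\begin{proposition}\label{prop:min}
The functionals $\GG$ and $\FF$ are convex and bounded from below, and their sublevels are compact in $\Hilb$. For every $A\in\Hilb$
\begin{equation}\label{eq:min}
\HH(A)=\min_{n\in\Hilb}\big\{\GG(n)+\langle A,n\rangle\big\},
\end{equation}
and $\sfn[A]$ is the only minimizer. In particular $\HH$ is concave, $\partial^+\HH(A)=\{\sfn[A]\}$, and $\sfn$ maps bounded subsets of $\Hilb$ to relatively compact ones.
\end{proposition}
\begin{proof}
Convexity follows from Section 2.C. The other two properties follow from \eqref{eq:coercive} and Lemma \ref{le:compact}, which also show that the infimum in \eqref{eq:G} is attained when it is finite.

To prove \eqref{eq:min} we may assume that $A$ is normalized. For $\rmL=\rmL_A$ the left-hand side of \eqref{eq:Gibbs} equals $K(\gamma)+\langle A,n_\gamma\rangle$. Hence $K(\gamma)-S(\gamma)+\langle A,n_\gamma\rangle\ge0$, with equality exactly for $\gamma=\e^{-\rmL_A}$. The formula for $\partial^+\HH$ follows by convex duality. Finally, testing \eqref{eq:min} with the constant density gives $\HH(A)\le C\|A\|$. By the observation following \eqref{eq:coercive}, $\sfn$ therefore maps bounded sets into sublevels of $\GG$.
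\end{proof}

\begin{lemma}\label{le:GT}
For every $A\in\Hilb$ and every probability density $n\in\Hilb$
\begin{equation}\label{eq:R}
R(n|A):=\GG(n)+\langle A,n\rangle-\HH(A)\ge\big\|\sqrt n-\sqrt{\sfn[A]}\big\|^2 .
\end{equation}
\end{lemma}
\begin{proof}
Let $m:=\sfn[A]$ and $f\in L^\infty(\sfD)$. By \eqref{eq:min} and the Golden--Thompson inequality,
\[
\GG(n)+\langle A+f,n\rangle\ge\HH(A+f)\ge\HH(A)-\log\int_\sfD\e^{-f}m .
\]
The supremum over $f$ of $-\langle f,n\rangle-\log\int\e^{-f}m$ is the relative entropy $\int n\log(n/m)$. Since $\log r\ge2(1-r^{-1/2})$, this is at least $2-2\int\sqrt{nm}=\|\sqrt n-\sqrt m\|^2$.
\end{proof}

\subsection{A second order estimate independent of the potential}
\begin{theorem}\label{thm:second}
There exist $c,C>0$, depending only on $\sfD$, such that for every normalized $A\in\Hilb$ the state $\gamma=\e^{-\rmL_A}$ and its density $n=\sfn[A]$ satisfy
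\begin{equation}\label{eq:second}
c\,X(\gamma)^2\le\int_\sfD A\,\Delta n+C,\qquad\int_\sfD A^2n\le C\,X(\gamma)^2 .
\end{equation}
\end{theorem}
\begin{proof}
Let $p_i=\e^{-\la_i(A)}$ and $X=X(\gamma)$, which is finite by Section 2.B. By \eqref{eq:moments} and \eqref{eq:coercive},
\begin{equation}\label{eq:lambda2}
\sum_ip_i\la_i(A)^2=\sum_ip_i(\log p_i)^2\le CX .
\end{equation}
The second inequality of \eqref{eq:second} follows, because $Au_i=\Delta u_i+\la_i(A)u_i$ and $X\ge1$.

For the first one, consider the series
\[
k_y:=\sum_i\sqrt{p_i}\,u_i(y)\,u_i ,
\]
which converges in $L^2(\sfD;\V)$ as a function of $y$. It is the integral kernel of $\e^{-\rmL_A/2}$, and therefore $k_y\ge0$ for a.e.~$y$. Since the $u_i$ are orthonormal, every bounded quadratic form $Q$ on $\V$ satisfies
\begin{equation}\label{eq:trace}
\int_\sfD Q(k_y)\,\d y=\sum_ip_i\,Q(u_i).
\end{equation}
We choose
\[
Q(f):=\int_\sfD A\,\Delta(f^2)+C_1\big(\|\rmL_Af\|^2+\|f\|^2\big)-c_1\|f\|_{H^2}^2,
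\]
with the constants $c_1,C_1$ of Lemma \ref{le:scalar}. This form is bounded on $\V$ by \eqref{eq:GN}, and that lemma states that $Q(f)\ge0$ whenever $f\ge0$. Hence the right-hand side of \eqref{eq:trace} is nonnegative, that is,
\[
c_1X^2\le\int_\sfD A\,\Delta n+C_1\Big(\sum_ip_i\la_i(A)^2+1\Big).
\]
We conclude by \eqref{eq:lambda2} and Young's inequality.
\end{proof}

\subsection{Uniqueness of the chemical potential}
\begin{lemma}\label{le:unique}
Let $n$ be a Gibbs density. Then $\gamma:=\sum_i\e^{-\la_i}u_i\otimes u_i$ is the unique minimizer in \eqref{eq:G}, and $A$ is determined by $n$ a.e.~in $\Omega$.
\end{lemma}
\begin{proof}
We have $\sum_i\e^{-\la_i}=1$, so $\la_i\ge0$. By \eqref{eq:gibbsdef} and \eqref{eq:moments}, $\int_\Omega A^2n<\infty$, and hence $An\in L^1(\Omega)$. Thus $q_A$ is well defined on the vector space
\[
\mathcal Q:=\{v\in H^1(\sfD):\ |v|\le M\sqrt n\ \text{ a.e.~for some }M\},
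\]
which contains every $u_i$. If $v\in\mathcal Q$, the truncations $\operatorname{sign}(v)(|v|-\eta)_+$ belong to $H^1_c(\Omega)$, because $n$ is continuous. Letting $\eta\downarrow0$ in \eqref{eq:form}, dominated convergence gives $q_A(v)\ge0$.

The bilinear form associated with $q_A$ satisfies $q_A(v,u_i)=\la_i\langle v,u_i\rangle$, since $u_i\in\V$ and $v$ vanishes outside $\Omega$. Expanding the inequality $q_A\big(v-\sum_{i\le m}\langle v,u_i\rangle u_i\big)\ge0$ and letting $m\to\infty$, we find
\[
q_A(v)\ge\sum_i\la_i\langle v,u_i\rangle^2\quad\text{for every }v\in\mathcal Q .
\]
Let $\gamma'=\sum_lp_l'\,v_l\otimes v_l$ be a state with density $n$. Then $v_l\in\mathcal Q$ whenever $p_l'>0$, and \eqref{eq:Gibbs}, applied in $L^2(\Omega)$, yields
\[
K(\gamma')+\int_\Omega An=\sum_lp_l'\,q_A(v_l)\ge\sum_i\la_i\langle u_i,\gamma'u_i\rangle\ge S(\gamma').
\]
Equality holds throughout if and only if $\gamma'=\gamma$. This proves the first claim.

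A second chemical potential $A'$ produces the same operator $\gamma$, hence the same eigenvalues and eigenspaces. Therefore $(A-A')u_i=0$ for every $i$, and $A=A'$ a.e.~in $\Omega$.
\end{proof}

\section{Subdifferential and dissipation of $\FF$}\label{sec:F}
We denote by $\partial\FF$ the subdifferential of the convex functional $\FF$ in $\Hilb$.

\begin{lemma}\label{le:subdiff}
For $n,\mu\in\Hilb$ we have
\begin{equation}\label{eq:subdiff}
\mu\in\partial\FF(n)\quad\Longleftrightarrow\quad n=\sfn\big[V[n]-\mu\big].
\end{equation}
The functional $\FF$ has a unique minimizer $n_\infty=\sfn[V[n_\infty]]$. If $\FF(n)<\infty$, then
\begin{equation}\label{eq:sandwich}
\|\sqrt n-\sqrt{n_\infty}\|^2\le\EE(n):=\FF(n)-\FF(n_\infty)\le R(n|V[n]).
\end{equation}
\end{lemma}
\begin{proof}
Since $\KK$ is convex and $\mathrm C^1$, $\mu\in\partial\FF(n)$ if and only if $n$ minimizes $\GG+\langle V[n]-\mu,\cdot\rangle$. Thus \eqref{eq:subdiff} follows from Proposition \ref{prop:min}, as does the existence of a minimizer $n_\infty$. By the convexity of $\KK$,
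\[
\langle V[n_\infty],n-n_\infty\rangle\le\KK(n)-\KK(n_\infty)\le\langle V[n],n-n_\infty\rangle .
\]
Adding $\GG(n)-\GG(n_\infty)$ and using \eqref{eq:min} we obtain $R(n|V[n_\infty])\le\EE(n)\le R(n|V[n])$. Lemma \ref{le:GT} gives \eqref{eq:sandwich}, and hence uniqueness.
\end{proof}

The approximate solutions will take values in the set
\[
\RR:=\big\{n\in\Hilb:\ \partial\FF(n)\cap H^1(\sfD)\ne\emptyset\big\}.
\]
Let $n\in\RR$ and $\mu\in\partial\FF(n)\cap H^1(\sfD)$. By \eqref{eq:subdiff}, $n$ is a positive Gibbs density whose chemical potential $A$ differs from $V[n]-\mu$ by a constant. In particular $\DD(n)=\int n|\nabla\mu|^2$ and $J[n]=n\nabla\mu$. We write $\gamma_n:=\e^{-\rmL_A}$.

\begin{lemma}\label{le:XD}
Every $n\in\RR$ satisfies $X(\gamma_n)^3\le C(1+\DD(n))$.
\end{lemma}
\begin{proof}
Let $X=X(\gamma_n)$. Since $n\in\V$, we can integrate by parts and use \eqref{eq:Vbound}, \eqref{eq:tail2}, \eqref{eq:HO} and \eqref{eq:coercive}:
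\[
\int_\sfD A\,\Delta n=\int_\sfD V[n]\,\Delta n+\int_\sfD\nabla\mu\cdot\nabla n\le CX^{7/4}+C\,\DD(n)^{1/2}X^{1/2}.
\]
We insert this in \eqref{eq:second} and absorb $X^{7/4}$ by Young's inequality. The result is $X^2\le C+C\DD(n)^{1/2}X^{1/2}$, and the claim follows because $X\ge1$.
\end{proof}

\begin{proposition}[Compactness and closure under bounded dissipation]\label{prop:closure}
Let $n_j\in\RR$ with $\sup_j\DD(n_j)<\infty$. Then $(n_j)$ is relatively compact in $\mathrm C(\sfD)$. If $n_j\to n$ in $\Hilb$, then $n$ is a Gibbs density and
\begin{equation}\label{eq:closed}
\FF(n_j)\to\FF(n),\qquad\DD(n)\le\liminf_j\DD(n_j),\qquad J[n_j]\weakto J[n]\ \text{ in }L^2(\sfD;\R^d).
\end{equation}
\end{proposition}
\begin{proof}
By Lemma \ref{le:XD} the states $\gamma_j:=\gamma_{n_j}$ have bounded $X(\gamma_j)$, so the first claim follows from Lemma \ref{le:compact}. Suppose that $n_j\to n$. By Lemma \ref{le:unique} the limits in \eqref{eq:closed} depend only on $n$, so it suffices to show that every subsequence has a further subsequence for which the conclusion holds. We may thus assume that $\gamma_j$ converges to a state $\gamma=\sum_ip_i\,u_i\otimes u_i$ as in the second part of Lemma \ref{le:compact}, with $u_1^j>0$. Then $n=n_\gamma$. Let $\Omega:=\{n>0\}$, let $A_j$ be the chemical potential of $n_j$, and set $\mu_j:=V[n_j]-A_j$.

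\smallskip
\textbf{Step 1: the potentials.} On each compact subset of $\Omega$ the densities $n_j$ are bounded from below by a positive constant for large $j$. By \eqref{eq:second}, $A_j$ is bounded in $L^2_{\rm loc}(\Omega)$. By \eqref{eq:Vbound} and the bound on $\DD(n_j)$, $\mu_j$ is bounded in $H^1_{\rm loc}(\Omega)$. Along a subsequence,
\[
\mu_j\weakto\mu\ \text{ in }H^1_{\rm loc}(\Omega),\qquad A_j\weakto A:=V[n]-\mu\ \text{ in }L^2_{\rm loc}(\Omega).
\]
Hence $q_{A_j}(v)\to q_A(v)$ for every $v\in H_c^1(\Omega)$. Since $\rmL_{A_j}\ge0$, \eqref{eq:form} holds.

\smallskip
\textbf{Step 2: the eigenfunctions.} Testing the min-max principle with a fixed $i$-dimensional subspace of $H^1_c(\Omega)$ shows that $\la_i(A_j)$ is bounded in $j$. Thus every $p_i$ is positive and $\la_i(A_j)\to\la_i:=-\log p_i$. Since $u_i^j\to u_i$ weakly in $\V$ and uniformly, the eigenvalue equation passes to the limit in $\Omega$, and \eqref{eq:gibbsdef} holds. Moreover $u_1\ge0$, and $u_i$ vanishes outside $\Omega$ because $p_iu_i^2\le n$.

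It remains to check completeness. From $p^j_{m+1}\le1/(m+1)$ we get $\la_{m+1}(A_j)\ge\log(m+1)$. As $\rmL_{A_j}\ge0$, every $v\in H^1_c(\Omega)$ satisfies
\[
\|v\|^2-\sum_{i\le m}\langle v,u_i^j\rangle^2\le\frac{q_{A_j}(v)}{\log(m+1)} .
\]
Letting $j\to\infty$ and then $m\to\infty$, we see that $v$ lies in the closed span of the $u_i$. Since $H^1_c(\Omega)$ is dense in $L^2(\Omega)$, $n$ is a Gibbs density with chemical potential $A$.

\smallskip
\textbf{Step 3: energy and flux.} By Lemmas \ref{le:unique} and \ref{le:compact},
\[
\GG(n_j)=K(\gamma_j)-S(\gamma_j)\to K(\gamma)-S(\gamma)=\GG(n),
\]
and so $\FF(n_j)\to\FF(n)$. Along a subsequence, $\sqrt{n_j}\nabla\mu_j\weakto\xi$ in $L^2(\sfD;\R^d)$, and $\xi=\sqrt n\nabla\mu$ in $\Omega$ by Step 1. This gives the inequality for $\DD$. Finally $\sqrt{n_j}\to\sqrt n$ uniformly, so that $J[n_j]\weakto\sqrt n\,\xi=J[n]$.
\end{proof}

\begin{lemma}\label{le:positive}
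A Gibbs density with $\DD(n)=0$ is positive everywhere.
\end{lemma}
\begin{proof}
Let $O$ be a connected component of $\Omega$ on which $u_1$ is not identically zero. Then $\mu=V[n]-A$ equals a constant $a$ in $O$. Since $u_1$ is continuous and vanishes on the relative boundary of $O$, the function $u:=u_1\mathbf 1_O$ belongs to $H^1(\sfD)$ and $\nabla u=\mathbf 1_O\nabla u_1$.

We have $u_1\in\V$, $u_1\ge0$, and $\Delta u_1=0$ a.e.~on $\{u_1=0\}$. Hence, as $\eta\downarrow0$,
\begin{equation}\label{eq:layer}
\frac1\eta\int_{\{0<u_1<\eta\}}|\nabla u_1|^2=-\int_\sfD\min(u_1/\eta,1)\,\Delta u_1\to-\int_\sfD\Delta u_1=0 .
\end{equation}
We multiply the equation for $u_1$ by $\zeta\min(u/\eta,1)$, with $\zeta\in\mathrm C^\infty(\sfD)$, and integrate by parts. By \eqref{eq:layer}, the limit as $\eta\downarrow0$ is
\[
\int_\sfD\big(\nabla u\cdot\nabla\zeta+V[n]u\zeta\big)=(\la_1+a)\int_\sfD u\zeta .
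\]
Thus $u$ is a nonnegative eigenfunction of $\rmL_{V[n]}$ on the whole of $\sfD$. By Section 2.B it is positive everywhere, and $O=\sfD$.
\end{proof}

The next estimate is an inequality of logarithmic Sobolev type. A one-dimensional inequality of this kind, for densities bounded from below, is used in \cite{Pinaud}.

\begin{proposition}[The dissipation controls the energy]\label{prop:LSI}
There exist $\sigma,\delta>0$ such that every $n\in\RR$ satisfies
\begin{gather}
\label{eq:smallD}\DD(n)\le\delta\quad\Longrightarrow\quad\min_\sfD n\ge\delta,\\
\label{eq:LSI}\DD(n)\ge\sigma\big(\EE(n)+\EE(n)^3\big).
\end{gather}
\end{proposition}
\begin{proof}
If \eqref{eq:smallD} failed for every $\delta$, there would be $n_j\in\RR$ with $\DD(n_j)\to0$ and $\min n_j\to0$. By Proposition \ref{prop:closure}, a uniform limit point would be a Gibbs density with zero dissipation that vanishes somewhere. This contradicts Lemma \ref{le:positive}.

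By \eqref{eq:coercive} we have $\EE(n)\le CX(\gamma_n)$, so Lemma \ref{le:XD} gives $\EE(n)+\EE(n)^3\le C(1+\DD(n))$. This proves \eqref{eq:LSI} when $\DD(n)>\delta$.

If $\DD(n)\le\delta$, then $\EE(n)\le C$, and it is enough to show that $\EE(n)\le C\DD(n)$. Let $\mu\in\partial\FF(n)\cap H^1(\sfD)$ have zero mean, and set $V:=V[n]$, $m:=\sfn[V]$, $R:=R(n|V)$. By Proposition \ref{prop:min} and \eqref{eq:Vbound}, $\|n\|+\|m\|\le C$. Since $n$ minimizes $\GG+\langle V-\mu,\cdot\rangle$,
\[
R=\GG(n)-\GG(m)+\langle V,n-m\rangle\le\langle\mu,n-m\rangle
\le\|\mu\|_{L^4}\|\sqrt n+\sqrt m\|_{L^4}\|\sqrt n-\sqrt m\| .
\]
The Sobolev--Poincar\'e inequality and \eqref{eq:R} bound the last term by $C\|\nabla\mu\|R^{1/2}$. Using \eqref{eq:sandwich} and \eqref{eq:smallD} we conclude that
\[
\EE(n)\le R\le C\|\nabla\mu\|^2\le C\delta^{-1}\DD(n).\qedhere
\]
\end{proof}

\section{The Minimizing Movement scheme and the proof of the main results}\label{sec:mm}
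We metrize the weak convergence of probability measures on $\sfD$ by
\[
\sfd(n,n'):=\sup\Big\{\int_\sfD\zeta\,\d(n-n'):\ \|\zeta\|_{\mathrm C^1}\le1\Big\}.
\]
On each sublevel of $\FF$, which is compact in $\Hilb$, this distance induces the strong topology of $\Hilb$.

\subsection{Discrete solutions and stability estimates}
Fix $\eps\in(0,1]$. Given a bounded probability density $m$ and $f\in\Hilb$, let $\mathrm R_mf\in H^1(\sfD)$ be the function with zero mean such that
\[
\int_\sfD(m+\eps)\nabla\mathrm R_mf\cdot\nabla\zeta=\langle f,\zeta\rangle\quad\text{for every $\zeta\in H^1(\sfD)$ with zero mean}.
\]
The operator $\mathrm R_m$ is bounded, symmetric and nonnegative on $\Hilb$. Given a step $\tau>0$ and a bounded density $n^0$ with $\FF(n^0)<\infty$, we choose recursively
\begin{equation}\label{eq:scheme}
n^k\in\operatorname*{arg\,min}_{n\in\Hilb}\Big\{\FF(n)+\frac1{2\tau}\big\langle n-n^{k-1},\mathrm R_{n^{k-1}}(n-n^{k-1})\big\rangle\Big\}.
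\end{equation}
This is a variational form of the semi-implicit scheme of \cite{GM}, with the mobility increased by $\eps$ as is customary for thin film equations \cite{BF}.

\begin{lemma}\label{le:discrete}
The scheme is well defined. For every $k\ge1$ there exists $\mu^k\in\partial\FF(n^k)\cap H^1(\sfD)$, with zero mean, such that
\begin{gather}
\label{eq:euler}
\langle n^k-n^{k-1},\zeta\rangle=-\tau\int_\sfD(n^{k-1}+\eps)\nabla\mu^k\cdot\nabla\zeta\quad\text{for every }\zeta\in H^1(\sfD),\\
\label{eq:dEDI}
\FF(n^k)+\tau\int_\sfD(n^{k-1}+\eps)|\nabla\mu^k|^2\le\FF(n^{k-1}).
\end{gather}
\end{lemma}
\begin{proof}
A minimizer exists by Proposition \ref{prop:min}. The optimality condition is
\[
\mu^k:=-\tau^{-1}\mathrm R_{n^{k-1}}(n^k-n^{k-1})\in\partial\FF(n^k).
\]
By \eqref{eq:subdiff} the density $n^k$ is bounded, so the iteration can continue. Equation \eqref{eq:euler} follows from the definition of $\mu^k$, since $n^k-n^{k-1}$ has zero mean. Choosing $\zeta=\mu^k$ and using $\FF(n^{k-1})\ge\FF(n^k)+\langle\mu^k,n^{k-1}-n^k\rangle$ we obtain \eqref{eq:dEDI}.
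\end{proof}

\subsection{Convergence of the scheme}
Here, as in \cite{MS}, the potentials converge only weakly, but they are paired with densities that range in a compact set.

\begin{proposition}\label{prop:eps}
There exist $n\in\mathrm C([0,\infty);\Hilb)$ with $n(0)=n^0$ and $\mu\in L^2(0,\infty;H^1(\sfD))$ such that $\mu(t)\in\partial\FF(n(t))$ for a.e.~$t$ and
\begin{equation}\label{eq:weakeps}
\int_0^\infty\!\!\int_\sfD\big(n\,\partial_t\zeta-(n+\eps)\nabla\mu\cdot\nabla\zeta\big)=0\quad\text{for every }\zeta\in\mathrm C_c^\infty((0,\infty)\times\sfD).
\end{equation}
Setting $P(t):=\int_\sfD(n(t)+\eps)|\nabla\mu(t)|^2$, for $s=0$ and for a.e.~$s>0$ we have
\begin{equation}\label{eq:EDIeps}
\FF(n(t))+\int_s^tP(r)\,\d r\le\FF(n(s))\quad\text{for every }t>s .
\end{equation}
\end{proposition}
\begin{proof}
For $t\in((k-1)\tau,k\tau]$ set $\bar n_\tau(t):=n^k$, $\underline n_\tau(t):=n^{k-1}$ and $\mu_\tau(t):=\mu^k$; set also $\bar n_\tau(0)=\underline n_\tau(0):=n^0$.

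\smallskip
\textbf{Step 1: compactness.} By \eqref{eq:dEDI}, all the $n^k$ lie in the compact set $\{\FF\le\FF(n^0)\}$, and
\[
\int_0^\infty\!\!\int_\sfD(\underline n_\tau+\eps)|\nabla\mu_\tau|^2\le\EE(n^0).
\]
In particular $\mu_\tau$ is bounded in $L^2(0,\infty;H^1)$, since $\eps$ is fixed. By \eqref{eq:euler} and the Cauchy--Schwarz inequality,
\[
\sfd(\bar n_\tau(s),\bar n_\tau(t))^2\le C\,\EE(n^0)\,(|t-s|+\tau).
\]
The Ascoli--Arzel\`a theorem in the form \cite[Proposition 3.3.1]{AGS} gives a continuous curve $n$ and a sequence $\tau\downarrow0$ along which $\bar n_\tau(t)$ and $\underline n_\tau(t)$ converge to $n(t)$ in $\Hilb$ for every $t$. They then converge in $L^2(0,T;\Hilb)$ for every $T$. We may also assume that $\mu_\tau\weakto\mu$ in $L^2(0,\infty;H^1)$.

\smallskip
\textbf{Step 2: identification of the limit.} The flux in \eqref{eq:euler} is the product of a strongly and a weakly convergent sequence in $L^2$, so \eqref{eq:weakeps} holds. For the same reason $\int_0^T\langle\mu_\tau,\bar n_\tau\rangle\,\d t\to\int_0^T\langle\mu,n\rangle\,\d t$. For every $w\in L^2(0,T;\Hilb)$ we can therefore pass to the limit, by lower semicontinuity, in
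\[
\int_0^T\FF(w)\,\d t\ge\int_0^T\big(\FF(\bar n_\tau)+\langle\mu_\tau,w-\bar n_\tau\rangle\big)\,\d t .
\]
The resulting inequality means that $\mu(t)\in\partial\FF(n(t))$ for a.e.~$t$ \cite[Proposition 2.16]{Brezis}.

\smallskip
\textbf{Step 3: the energy inequality.} The subgradient inequality gives
\[
\FF(\bar n_\tau(s))\le\FF(n(s))+\|\mu_\tau(s)\|\,\|\bar n_\tau(s)-n(s)\|,
\]
and the last term tends to $0$ in $L^1(0,T)$ for every $T$. Along a subsequence, $\limsup_\tau\FF(\bar n_\tau(s))\le\FF(n(s))$ for a.e.~$s$; this also holds for $s=0$. Summing \eqref{eq:dEDI} we get, for $\tau<t-s$,
\[
\FF(\bar n_\tau(t))+\int_{s+\tau}^t\int_\sfD(\underline n_\tau+\eps)|\nabla\mu_\tau|^2\le\FF(\bar n_\tau(s)).
\]
Since $\sqrt{\underline n_\tau+\eps}\,\nabla\mu_\tau\weakto\sqrt{n+\eps}\,\nabla\mu$ in $L^2$, \eqref{eq:EDIeps} follows by lower semicontinuity.
\end{proof}

\begin{lemma}[Estimates independent of $\eps$ and of the initial datum]\label{le:uniform}
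Let $\omega$ be defined by \eqref{eq:decay}, with the constant $\sigma$ of Proposition \ref{prop:LSI}. The curve of Proposition \ref{prop:eps} satisfies, for $0<s<t$,
\begin{gather}
\label{eq:u1}\EE(n(t))\le\omega(t),\qquad\int_t^\infty P(r)\,\d r\le\omega(t),\\
\label{eq:u2}\sfd(n(s),n(t))\le C\,\omega(s)^{1/2}(t-s)^{1/2},\qquad\sfd(n^0,n(t))\le Ct^{1/4}.
\end{gather}
\end{lemma}
\begin{proof}
For a.e.~$t$ we have $n(t)\in\RR$ and $P(t)\ge\DD(n(t))$. By \eqref{eq:EDIeps} and \eqref{eq:LSI}, $\EE(n(\cdot))$ agrees a.e.~with a nonincreasing function $y\ge0$ such that $y'\le-\sigma(y+y^3)$ a.e. On the interval where $y>0$, the function $\log(y/\sqrt{1+y^2})$ is negative and nonincreasing, and its derivative is at most $-\sigma$ a.e. It is therefore bounded above by $-\sigma t$, which means that $y\le\omega$. Letting $s\uparrow t$ in \eqref{eq:EDIeps}, along times at which $\EE(n(s))=y(s)$, we obtain both parts of \eqref{eq:u1}.

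By \eqref{eq:weakeps}, $\sfd(n(s),n(t))\le C\int_s^tP^{1/2}\,\d r$, which gives the first part of \eqref{eq:u2}. Since $\omega(t)\le(2\sigma t)^{-1/2}$, it follows that $\sfd(n(t/2),n(t))\le Ct^{1/4}$. Summing over dyadic intervals gives the second part.
\end{proof}

\subsection{Proof of the results of Section \ref{sec:main}}

\subsubsection*{\bfseries Proof of Theorem \ref{thm:main1}}
Let $\eps_j:=1/j$. If $n_0$ is a density with $\FF(n_0)<\infty$, let $n_j^0$ be the minimizer of $\FF+j\|\cdot-n_0\|^2$. It is bounded by \eqref{eq:subdiff}, it satisfies $\FF(n_j^0)\le\FF(n_0)$, and it converges to $n_0$ in $\Hilb$. Otherwise let $n^0_j$ be smooth positive probability densities converging weakly to $n_0$. We denote by $(n_j,\mu_j)$ the curves given by Proposition \ref{prop:eps} for $\eps_j$ and $n_j^0$.

\smallskip
\textbf{Step 1: the limit curve.} By \eqref{eq:u2} the curves $n_j$ are equicontinuous on $[0,\infty)$ with respect to $\sfd$. Along a subsequence they converge at every time to a $\sfd$-continuous curve $n$ with $n(0)=n_0$. By \eqref{eq:u1} and the compactness of the sublevels of $\FF$, we have $n\in\mathrm C((0,\infty);\Hilb)$ and
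\begin{equation}\label{eq:limit}
n_j(t)\to n(t)\ \text{ in }\Hilb,\qquad\EE(n(t))\le\omega(t)\qquad\text{for every }t>0 .
\end{equation}

\smallskip
\textbf{Step 2: the chemical potential.} For a.e.~$t$ all the $n_j(t)$ belong to $\RR$. Set $D_j(t):=\DD(n_j(t))$ and $D_*(t):=\liminf_jD_j(t)$. By \eqref{eq:u1} and Fatou's lemma,
\begin{equation}\label{eq:Dstar}
\int_T^\infty D_*(t)\,\d t\le\omega(T)\quad\text{for every }T>0 .
\end{equation}
For a.e.~$t$ we can thus apply Proposition \ref{prop:closure} along a subsequence that depends on $t$, as is usual for limiting subdifferentials (see \cite{RS}). It shows that $n(t)$ is a Gibbs density and $\DD(n(t))\le D_*(t)$.

Let $j_m(t)$ be the first index $j\ge m$ such that $D_j(t)\le D_*(t)+1$. It depends measurably on $t$, and $J[n_{j_m(t)}(t)]\weakto J[n(t)]$ in $L^2$ as $m\to\infty$. Hence $t\mapsto J[n(t)]$ is measurable, and so is $\DD(n(t))=\int_{\{n(t)>0\}}|J[n(t)]|^2/n(t)$.

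\smallskip
\textbf{Step 3: the equation.} Let $\zeta$ be a test function supported in $[t_0,t_1]\times\sfD$ with $t_0>0$, and set
\[
r_j(t):=\int_\sfD\big(J[n_j(t)]-J[n(t)]\big)\cdot\nabla\zeta(t).
\]
Then $|r_j|\le\|\nabla\zeta\|_{L^\infty}(D_j^{1/2}+D_*^{1/2})$. By \eqref{eq:limit} and Proposition \ref{prop:closure}, $r_j(t)\to0$ along every subsequence on which $D_j(t)$ is bounded. Lemma \ref{le:L1} yields $r_j\to0$ in $L^1(t_0,t_1)$. Moreover, by \eqref{eq:u1},
\[
\int_{t_0}^{t_1}\|\eps_j\nabla\mu_j\|^2\,\d t\le\eps_j\,\omega(t_0)\to0 .
\]
Since $n_j\nabla\mu_j=J[n_j]$, passing to the limit in \eqref{eq:weakeps} gives \eqref{eq:weak}.

\smallskip
\textbf{Step 4: the energy inequality.} By \eqref{eq:u1}, \eqref{eq:limit} and \eqref{eq:closed}, Lemma \ref{le:L1} also applies to $r_j(t):=\FF(n_j(t))-\FF(n(t))$ on compact subintervals of $(0,\infty)$. Along a further subsequence, $\FF(n_j(s))\to\FF(n(s))$ for a.e.~$s$. We then obtain \eqref{eq:EDI} from \eqref{eq:EDIeps}, using the lower semicontinuity of $\FF$, Fatou's lemma and $\DD(n(\cdot))\le D_*$. If $\FF(n_0)<\infty$, the case $s=0$ follows in the same way from $\FF(n_j^0)\le\FF(n_0)$.\qed

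\subsubsection*{\bfseries Proof of Theorem \ref{thm:main2}}
The statement on $n_\infty$ is contained in Lemma \ref{le:subdiff}, and \eqref{eq:decay} follows from \eqref{eq:sandwich} and \eqref{eq:limit}. For a.e.~$t$ with $D_*(t)<\delta$, \eqref{eq:smallD} gives $n_j(t)\ge\delta$ for infinitely many $j$, and hence $n(t)\ge\delta$. By \eqref{eq:Dstar}, the set $\{t>T:D_*(t)\ge\delta\}$ has measure at most $\omega(T)/\delta$.\qed

\appendix
\section{An inequality for nonnegative functions}
The core of the following lemma, the control of $\nabla^2f$ by $f\nabla^2\log f$, is due to \cite{JM,GST}. We give a complete proof in the form needed here.

\begin{lemma}\label{le:scalar}
There exist $c_1,C_1>0$, depending only on $\sfD$, such that for every $A\in\Hilb$ and every nonnegative $f\in\V$
\[
c_1\|f\|_{H^2}^2\le\int_\sfD A\,\Delta(f^2)+C_1\big(\|\rmL_Af\|^2+\|f\|^2\big).
\]
\end{lemma}
\begin{proof}
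Both sides are continuous on $\V$, so after adding a small constant we may assume that $\min f>0$. Set
\[
B:=\frac{\nabla f\otimes\nabla f}f,\qquad a:=\tr B=|B|,\qquad Z:=\nabla^2f-B,\qquad g:=\rmL_Af .
\]
Since $\nabla f\in L^6$, the field $a\nabla f$ belongs to $W^{1,1}$. Its normal trace vanishes, and integrating its divergence gives
\begin{equation}\label{eq:ibp}
\|a\|^2=\int_\sfD a\,\Delta f+2\int_\sfD\nabla^2f:B .
\end{equation}
Substituting $\nabla^2f=Z+B$ we get
\[
2\|a\|^2=-\int_\sfD a\tr Z-2\int_\sfD Z:B\le(\sqrt3+2)\|a\|\,\|Z\| .
\]
Therefore
\[
\|a\|\le2\|Z\|,\qquad\|\nabla^2f\|\le3\|Z\|,\qquad\|\Delta f+a\|=\|\tr Z+2a\|\le6\|Z\| .
\]
Expanding $\|Z\|^2$ and using \eqref{eq:ibp} again, we find
\[
\int_\sfD\Delta f\,(\Delta f+a)=\|Z\|^2+b,\qquad b:=\|\Delta f\|^2-\|\nabla^2f\|^2 .
\]
Since $\Delta(f^2)=2f(\Delta f+a)$ and $Af=\Delta f+g$,
\begin{align*}
\int_\sfD A\,\Delta(f^2)&=2\|Z\|^2+2b+2\int_\sfD g\,(\Delta f+a)\\
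&\ge\|Z\|^2+2b-36\|g\|^2\ge\tfrac19\|\nabla^2f\|^2+2b-36\|g\|^2 .
\end{align*}
On a torus $b=0$. In a domain, since $\partial_\nu f=0$, $b$ is the integral over $\partial\sfD$ of the second fundamental form evaluated at $\nabla f$ \cite[Theorem 3.1.1.1]{Grisvard}. By the trace and interpolation inequalities,
\[
|b|\le C\|\nabla f\|^2_{L^2(\partial\sfD)}\le\tfrac1{36}\|\nabla^2f\|^2+C\|f\|^2 .
\]
The lemma follows, because $\|f\|_{H^2}^2\le C(\|\nabla^2f\|^2+\|f\|^2)$.
\end{proof}

\section{A criterion for convergence in $L^1$}
\begin{lemma}\label{le:L1}
Let $I$ be a bounded interval and let $D_j\ge0$ be bounded in $L^1(I)$. Let $r_j$ be measurable functions with $|r_j|\le g+MD_j^{1/2}$ for some nonnegative $g\in L^1(I)$ and some $M\ge0$. Suppose that, for a.e.~$t$, $r_j(t)\to0$ along every subsequence on which $D_j(t)$ is bounded. Then $r_j\to0$ in $L^1(I)$.
\end{lemma}
\begin{proof}
Fix $\eta>0$. The functions $(|r_j|-\eta D_j)_+$ are dominated by $g+M^2/(4\eta)$. They tend to $0$ a.e.: along subsequences with $D_j(t)$ bounded this is the assumption, and along subsequences with $D_j(t)\to\infty$ they eventually vanish. Dominated convergence gives $\limsup_j\int_I|r_j|\le\eta\sup_j\int_ID_j$, and $\eta$ is arbitrary.
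\end{proof}

\end{document}
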